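# On the complexity of factorizing regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martens, Niewerth and Schwentick showed that it is PSPACE-complete to decide whether the language of a deterministic automaton is a concatenation of two nontrivial languages. For nondeterministic automata, and for more than two factors, the problem was only known to lie between PSPACE and EXPSPACE. We prove that it is NEXPTIME-complete for two factors and nondeterministic automata, and EXPSPACE-complete for every fixed number $k\ge 3$ of factors, even for deterministic automata.

## 1 Introduction

Concatenation is the most basic way of building a language from simpler ones, and a language is called *prime* when it is not the concatenation of two languages different from $\{\varepsilon\}$. Conway [4] showed that the factors of a regular language can always be enlarged to regular languages from a finite list. One can therefore decide whether it is a product of $k$ nontrivial factors.

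The question returned in database theory. Abiteboul, Gottlob and Manna [1] ask whether the schema of a distributed XML document can be enforced by checking each part separately. For words, this is the existence of a *local typing*.

The complexity of primality was raised by Salomaa and Yu [13] for finite languages, where Sieder [14] later gave an NP lower bound. Martens, Niewerth and Schwentick [12] proved that primality is PSPACE-complete for deterministic automata (DFAs). For nondeterministic automata (NFAs), and for three or more factors, the best bounds we know of are the PSPACE-hardness inherited from that result and the EXPSPACE algorithm that follows from Conway's argument. The same gap was left for local typings in [1, 12].

Two related problems are known to be EXPSPACE-complete. The first is matching a regular language against a regular expression with variables [2], where the expression is much more general than a product of distinct unknowns. The second is primality with respect to intersection [6, 11], which asks for smaller automata and does not involve concatenation.

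We close the gap in all the remaining cases. The bold entries are new, and they hold over a two-letter alphabet.

| | two factors | $k\ge3$ factors |
|---|---|---|
| DFA | PSPACE-complete [12] | **EXPSPACE-complete** |
| NFA | **NEXPTIME-complete** | **EXPSPACE-complete** |

Our starting point is Hamza's proof that linearizability is EXPSPACE-hard [9]. He isolates a problem, Letter Insertion, which asks whether a few letters can be inserted into every word so that an automaton accepts it. The inserted letters single out two distant cells with the same address, and this lets a small automaton recognize an erroneous computation. We observe that a factorization offers the same freedom, since every word of the language must be cut somewhere and the cuts act as inserted letters.

Hamza also neutralizes unintended behaviours by letting the specification accept them. This step needs more work in our setting, because every accepted word must in turn be produced by the factors. As in [12], we use fresh marker letters to restrict the possible factors.

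In short, the paper contributes:

- a reduction from a variant of Letter Insertion, called Bracket Insertion, which settles the case of three or more factors and the existence of local typings;
- matching NEXPTIME bounds for two factors, which settle primality for NFAs.

Section 2 defines the problems. Section 3 reduces Bracket Insertion to factorization into three factors, and Section 4 shows that Bracket Insertion is EXPSPACE-hard. Section 5 gives the lower bound for two factors. Section 6 gives the upper bounds and assembles the theorems.

## 2 Definitions

### 2.1 Tilings

A *tiling system* consists of a finite set $T$ of tiles, relations $H,V\subseteq T\times T$, tiles $t_0,t_f\in T$, and an integer $n\geq1$ written in unary. A *tiling of height $h$* is a map
$$\tau:\{0,\dots,2^n-1\}\times\{0,\dots,h-1\}\to T$$
such that $\tau(0,0)=t_0$ and, whenever the positions exist,
$$(\tau(i,j),\tau(i+1,j))\in H \qquad\text{and}\qquad (\tau(i,j),\tau(i,j+1))\in V .$$

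We use two standard results (see [7]).

- *Corridor Tiling* asks for a tiling of some height $h\ge1$ with $\tau(2^n-1,h-1)=t_f$. It is EXPSPACE-complete.
- *Square Tiling* asks for a tiling of height $2^n$. It is NEXPTIME-complete.

### 2.2 Factorization

**Definition 1 (Factorization).** A *$k$-factorization* of a language $L$ is an equality $L=X_1\cdots X_k$ in which every language $X_i$ contains a nonempty word.

For nonempty $L$, the condition just says that $X_i\neq\{\varepsilon\}$. The factors are not required to be regular.

**Problem 1 ($k$-Factorization).**
Input: a finite automaton accepting a language $L$.
Question: does $L$ have a $k$-factorization?

**Problem 2 (Local Typing).**
Input: a finite automaton accepting a language $L$, and words $w_0,\dots,w_k$.
Question: are there languages $X_1,\dots,X_k$ with $L=w_0X_1w_1\cdots X_kw_k$?

The size of an automaton counts its states, transitions and letters.

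For example, $\{ab,ba\}$ is prime, whereas $a^*$ has a $k$-factorization for every $k$. The language $\{\varepsilon,a,aa\}=\{\varepsilon,a\}\{\varepsilon,a\}$ has a 2-factorization, in which the word $a$ can be cut in two ways, but it has no 3-factorization.

We call a word $g\in L$ *closed* if no word of $L$ is obtained by inserting a nonempty word at a single position of $g$.

**Lemma 1.** Let $L=X_1\cdots X_k$ be a $k$-factorization, and let $g=x_1\cdots x_k$ be closed, with $x_i\in X_i$. Then no $x_i$ is empty.

*Proof.* An empty $x_i$ could be replaced by a nonempty word of $X_i$. ∎

### 2.3 Bracket Insertion

In Letter Insertion, the number of inserted letters grows with the length of the addresses to be compared. Three factors provide only two cuts. We therefore insert just two brackets, and we use several automata to check the part between them.

**Problem 3 (Bracket Insertion).**
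Input: DFAs $D_1,\dots,D_l$, with $l\geq 1$, over an alphabet $\Gamma=\Delta\uplus\{\triangleright,\triangleleft\}$, none of which accepts $\varepsilon$.
Question: for every $w\in\Delta^*$, is there a decomposition $\triangleright w\triangleleft=xyz$ such that all the $D_j$ accept $y$?

## 3 Reduction from Bracket Insertion to 3-Factorization

The two cuts of a word will play the role of the brackets. We would like the middle factor to enforce the intersection of the languages $L(D_j)$, but this intersection may have no small automaton.

A word of the middle factor must, however, be compatible with *every* word of the first factor. We will force $l$ test words into the first factor, and the automaton for $L$ will simulate $D_j$ after the $j$-th test word. The language $L$ then also contains words that pass only one test. We arrange for these to be cut at a different place.

**Lemma 2.** From an instance of Bracket Insertion, one can compute in polynomial time a DFA for a nonempty language $L$ such that:

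- if the instance is positive, then $L$ has a 3-factorization in which no factor contains $\varepsilon$;
- if $L$ has a 3-factorization, then the instance is positive.

Lemmas 3 to 6 form the proof.

We first restate the instance as an equality of languages. Let $d:\Gamma^*\to\Gamma^*$ be the morphism that doubles every letter, and define
$$
\begin{aligned}
B&=(\triangleright\,\Gamma^*\triangleleft)\setminus d(\triangleright\,\Delta^*\triangleleft),\\
P_j&=d(L(D_j))\cup\Gamma\cup B \qquad (1\le j\le l),\\
X_0&=\{u\in\Gamma^* : |u|\text{ is even, or }u\text{ does not begin with }\triangleright\},\\
Y_0&=P_1\cap\dots\cap P_l,\\
Z_0&=\{u\in\Gamma^* : |u|\text{ is even, or }u\text{ does not end with }\triangleleft\}.
\end{aligned}
$$
Each $P_j$ has a DFA of polynomial size. Since $\varepsilon\notin Y_0$, we have $X_0Y_0Z_0\subseteq\Gamma^+$.

**Lemma 3.** The instance is positive if and only if $\Gamma^+\subseteq X_0Y_0Z_0$.

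*Proof.* ($\Rightarrow$) Let $u\in\Gamma^+$.

- If $u$ does not begin with $\triangleright$, write $u=u'\cdot\gamma\cdot\varepsilon$, where $\gamma$ is its last letter. Then $u'\in X_0$ and $\gamma\in Y_0$.
- If $u$ does not end with $\triangleleft$, use its first letter in the same way.
- If $u\in B$, write $u=\varepsilon\cdot u\cdot\varepsilon$.
- Otherwise $u=d(\triangleright w\triangleleft)$ with $w\in\Delta^*$, and we apply $d$ to the decomposition of $\triangleright w\triangleleft$ given by the instance.

($\Leftarrow$) Let $w\in\Delta^*$, and write $d(\triangleright w\triangleleft)=xyz$ with $x\in X_0$, $y\in Y_0$ and $z\in Z_0$. The word $x$ is empty or begins with $\triangleright$, so its length is even. Symmetrically, the length of $z$ is even. Hence $y=d(y')$ for a decomposition $\triangleright w\triangleleft=x'y'z'$.

In particular, $y\notin\Gamma$. Also $y\notin B$, because if $y$ begins with $\triangleright$ and ends with $\triangleleft$, then $y'=\triangleright w\triangleleft$. So $y\in d(L(D_j))$ for all $j$, and all the $D_j$ accept $y'$. ∎

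We now define $L$. Add to $\Gamma$ the fresh letters $\mathsf s,\mathsf s',\mathsf e,\mathsf e',a_1,\dots,a_l,b,c_0,c_1$. Let $S_0=\{\varepsilon\}\cup\Gamma$ and $S_1=\Gamma\cup\Gamma^2$, and put
$$
\begin{aligned}
X&=\{\mathsf s,\mathsf s'\}X_0\ \cup\ \{\mathsf sa_1,\dots,\mathsf sa_l\},\\
Z&=Z_0\{\mathsf e,\mathsf e'\}\ \cup\ \{c_0\mathsf e,\ c_1\mathsf e\},\\
R&=\{b\}\ \cup\ a_1P_1\cup\dots\cup a_lP_l\ \cup\ S_0c_0\cup S_1c_1,\\
K&=\{\mathsf s,\mathsf s'\}\,\Gamma^+\,\{\mathsf e,\mathsf e'\},\\
L&=K\cup XRZ .
\end{aligned}
$$
Note that $Y_0$ does not occur in this definition, and that every word of $R$ has exactly one letter outside $\Gamma$.

**Lemma 4.** A DFA for $L$ can be computed in polynomial time.

*Proof.* The languages $X$, $Z$, $K$, $XbZ$ and $XS_ic_iZ$ have NFAs, and hence DFAs, with a constant number of states.

It remains to treat $\bigcup_j Xa_jP_jZ$. Since $Z$ has a constant number of states, the subset construction gives a DFA of polynomial size for each $P_jZ$. Words of $P_jZ$ contain none of the letters $a_1,\dots,a_l$, so the relevant $a_j$ is the last such letter of the input.

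We run the DFA for $X$ on the whole input. On reading a letter $a_j$, we discard any earlier simulation, and we start simulating the DFA for $P_jZ$ provided that the prefix before this letter belongs to $X$. We accept if a simulation is running and accepts at the end of the input.

A product of constantly many automata now gives $L$. ∎

**Lemma 5.** If $\Gamma^+\subseteq X_0Y_0Z_0$, then $L=X\,(Y_0\cup R)\,Z$.

*Proof.* The hypothesis gives $K\subseteq XY_0Z$, so $L$ is contained in the product. Conversely, let $x\in X$, $y\in Y_0$ and $z\in Z$. We show that $xyz\in L$.

- If $x=\mathsf sa_j$, then $xyz=\mathsf s\cdot a_jy\cdot z\in XRZ$, because $y\in P_j$.
- Suppose that $x=\sigma u$, with $\sigma\in\{\mathsf s,\mathsf s'\}$ and $u\in X_0$, and that $z=c_i\mathsf e$. Since $uy$ is nonempty, we can write $uy=u'v$ with $|u'|$ even and $v\in S_i$. Then $xyz=\sigma u'\cdot vc_i\cdot\mathsf e\in XRZ$.
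- In the remaining case, $xyz\in K$. ∎

The three factors in Lemma 5 are nonempty and do not contain $\varepsilon$.

**Lemma 6.** If $L$ has a 3-factorization, then $\Gamma^+\subseteq X_0Y_0Z_0$.

*Proof.* Let $L=X'Y'Z'$ be a 3-factorization. The words of $L$ that contain $b$ are exactly those of $XbZ$, and they contain it once. The only word of $X$ containing $a_j$ is $\mathsf sa_j$, and the only word of $Z$ containing $c_i$ is $c_i\mathsf e$. It follows that
$$g=\mathsf s\,a_j\,b\,c_i\,\mathsf e$$
is closed, for all $j\in\{1,\dots,l\}$ and $i\in\{0,1\}$.

Write $g=xyz$ with $x\in X'$, $y\in Y'$ and $z\in Z'$. By Lemma 1, none of the three parts is empty.

Suppose that $x=\mathsf s$. Every $x'\in X'$ then satisfies $x'a_jbc_i\mathsf e\in L$, so $x'a_j\in X$ and $x'=\mathsf s$. This is impossible, since some words of $L$ begin with $\mathsf s'$. Symmetrically, $z\ne\mathsf e$. Therefore, for all $i$ and $j$,
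$$\mathsf sa_j\in X',\qquad b\in Y',\qquad c_i\mathsf e\in Z'.$$
From $X'\,b\,c_0\mathsf e\subseteq L$ we get $X'\subseteq X$, and likewise $Z'\subseteq Z$.

Next, let $y\in Y'\cap\Gamma^*$. For all $i$ and $j$, the word $\mathsf sa_j\,y\,c_i\mathsf e$ is in $L$ and not in $K$, so it is in $XRZ$. Its part in $R$ contains exactly one of the letters $a_j$ and $c_i$.

- If it contains $a_j$, the other two parts are $\mathsf s$ and $c_i\mathsf e$, and $y\in P_j$.
- If it contains $c_i$, the other two parts are $\mathsf sa_j$ and $\mathsf e$, and $y\in S_i$.

Using both values of $i$, we obtain $y\in P_j\cup(S_0\cap S_1)=P_j\cup\Gamma=P_j$. This holds for every $j$, so $Y'\cap\Gamma^*\subseteq Y_0$.

Finally, let $u\in\Gamma^+$. The word $\mathsf su\mathsf e$ belongs to $X'Y'Z'$. Its first part lies in $X$ and hence in $\mathsf sX_0$, and its last part lies in $Z$ and hence in $Z_0\mathsf e$. Its middle part lies in $Y'\cap\Gamma^*\subseteq Y_0$. Thus $u\in X_0Y_0Z_0$. ∎

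Lemma 2 follows from Lemmas 3 to 6.

## 4 Bracket Insertion is EXPSPACE-hard

We encode tilings by words with explicit addresses, and we use the brackets to point at an error. This encoding goes back to Hunt [10] and Fürer [8] and is the one used in [9]. A close variant of the next lemma underlies the lower bound of [3]. We give the proof because we need this exact form, with deterministic automata.

**Lemma 7.** Bracket Insertion is EXPSPACE-hard.

*Proof.* We reduce Corridor Tiling to the complement of Bracket Insertion. This suffices, as EXPSPACE is a deterministic class.

Let $\Delta=\{0,1,\#\}\uplus T$. A *cell* is a word $ut$, where $t\in T$ and the *address* $u\in\{0,1\}^n$ is written with its most significant bit first. A *row* is the letter $\#$ followed by one or more cells. A word is *well formed* if it is a nonempty sequence of rows such that:

- the first address of each row is $0^n$;
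- a cell has address $1^n$ if and only if it is the last of its row;
- consecutive tiles of a row are related by $H$;
- the first tile of the word is $t_0$ and the last is $t_f$.

We consider three kinds of errors.

1. $E_{\rm form}$ consists of the words $\triangleright w\triangleleft$ where $w\in\Delta^*$ is not well formed.
2. $E_{\rm count}$ consists of the words $\beta\,u\,t\,v\,\beta'$ with $\beta,\beta'\in\{0,1\}$, $u,v\in\{0,1\}^*$, $t\in T$ and $|u|+|v|=n-1$, such that $\beta'=\beta$ if and only if $u\in1^*$.
3. For $1\le j\le n$, the set $E_j$ consists of the words formed by one or more cells, the letter $\#$, and one or more cells, such that the first cell $ut$ and the last cell $vt'$ satisfy $(t,t')\notin V$, and $u$ and $v$ agree on bit $j$.

Each of these languages has a DFA of polynomial size. For $E_j$, the automaton counts its position in the current cell and records whether it has read $\#$. It also stores the tile and the $j$-th address bit of the first cell and of the latest cell.

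Let $D_j$ accept $E_{\rm form}\cup E_{\rm count}\cup E_j$. The words accepted by all the $D_j$ form the set
$$E=E_{\rm form}\cup E_{\rm count}\cup(E_1\cap\dots\cap E_n).$$

Consider a well-formed word $w$. In a factor $\beta utv\beta'$ of the shape described in item 2, the bits $\beta$ and $\beta'$ occupy the same position in two consecutive addresses of a row. The word $u$ consists of the less significant bits of the first address. An increment flips a bit exactly when all less significant bits are $1$. So $w$ has no factor in $E_{\rm count}$ if and only if every row lists the addresses $0,1,\dots,2^n-1$ in order.

A factor of $w$ in $E_1\cap\dots\cap E_n$ runs from a cell to a cell with the same address in the next row, and the two tiles violate $V$. Conversely, every such pair of cells delimits such a factor.

Consequently, $\triangleright w\triangleleft$ has no factor in $E$ if and only if $w$ lists, row by row, a solution of Corridor Tiling. ∎

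## 5 2-Factorization is NEXPTIME-hard

With two factors, each word is cut only once, so we cannot select two places in the same word. But the left part of one word is concatenated with the right part of every other word, and two addresses can be compared across that junction.

We use one word for each position of a square. The place where this word is cut represents a tile. Storing a value in the position of a cut is an old device; see for instance [5].

**Lemma 8.** For NFAs, 2-Factorization is NEXPTIME-hard.

Lemmas 9 and 10 form the proof. We reduce from Square Tiling.

We may assume that $H$ and $V$ are irreflexive, by replacing $T$ with $T\times\{0,1\}$ and requiring the second component to alternate between neighbours. Let $T=\{1,\dots,m\}$. We write positions of the square as words $u\in\{0,1\}^{2n}$.

In this section, $\Gamma=\{0,1,\triangleright,\triangleleft,r_0,\dots,r_m\}$. For $t\in T$, put
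$$\lambda_t=r_0\cdots r_{t-1},\qquad \mu_t=r_t\cdots r_m .$$
We define four finite languages, where $u,v$ range over positions and $t,t'$ over tiles.

- $U$ consists of the words $\triangleright u\lambda_t$ such that $t=t_0$ if $u=0^{2n}$.
- $U'$ consists of the words $\mu_{t'}v\triangleleft$.
- $Q$ consists of the words $\triangleright u\,r_0\cdots r_m\,u\triangleleft$.
- $N$ consists of the words $\triangleright u\,\lambda_t\mu_{t'}\,v\triangleleft$ such that either $v$ is the right neighbour of $u$ and $(t,t')\notin H$, or $v$ is the upper neighbour of $u$ and $(t,t')\notin V$.

If $t\ne t'$, the word $\lambda_t\mu_{t'}$ determines $(t,t')$, since $r_{t-1}r_{t'}$ is its only pair of adjacent letters whose second index is not the successor of the first. If $t=t'$, it equals $r_0\cdots r_m$, and the pair $(t,t')$ is in neither $H$ nor $V$. So the condition defining $N$ does not depend on how the word is written in this form. No position is its own neighbour, so $Q\cap N=\emptyset$.

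The complements of $Q$ and $N$ have NFAs of polynomial size. Indeed, a DFA checks the shape of the word and reads off $(t,t')$. An NFA verifies that $u\ne v$ by guessing a bit. It verifies that $v$ is not the right, or not the upper, neighbour of $u$ by checking that $u$ is on the corresponding border or by guessing a bit on which the increment fails, as in [8, 9]. Each complement is obtained from constantly many such conditions by unions and intersections.

The following languages therefore have NFAs that can be computed in polynomial time:
$$
\begin{aligned}
L_0&=\Gamma^*\setminus N,\\
X_{\max}&=\{\varepsilon\}\ \cup\ U\ \cup\ \bigl(\Gamma^*{\triangleleft}\setminus(Q\cup N)\bigr),\\
Y_{\max}&=U'\ \cup\ (\Gamma^*\setminus\Gamma^*{\triangleleft}).
\end{aligned}
$$

**Lemma 9.** The square has a tiling if and only if $L_0=X_0Y_0$ for some $X_0\subseteq X_{\max}$ and $Y_0\subseteq Y_{\max}$.

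*Proof.* We first note:

> $(*)$ If $xy\in Q\cup N$ with $x\in X_{\max}$ and $y\in Y_{\max}$, then $x\in U$ and $y\in U'$.

Indeed, $\triangleleft$ occurs in $xy$ only as the last letter. If $x$ ended with $\triangleleft$, it would be the whole word, which is not in $X_{\max}$. So $x\in\{\varepsilon\}\cup U$ and $y$ ends with $\triangleleft$, which gives $y\in U'$. Then $y$ does not begin with $\triangleright$, so $x\neq\varepsilon$.

($\Rightarrow$) Let $\tau$ be a tiling. Obtain $X_0$ from $X_{\max}$ by removing the words $\triangleright u\lambda_t$ with $t\ne\tau(u)$. Obtain $Y_0$ from $Y_{\max}$ by removing the words $\mu_tv\triangleleft$ with $t\ne\tau(v)$.

By $(*)$, a word of $N\cap X_0Y_0$ would have the form $\triangleright u\lambda_{\tau(u)}\mu_{\tau(v)}v\triangleleft$, which contradicts the fact that $\tau$ is a tiling. So $X_0Y_0\subseteq L_0$.

Conversely, let $w\in L_0$.

- If $w$ does not end with $\triangleleft$, cut it as $\varepsilon\cdot w$.
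- If $w$ ends with $\triangleleft$ and is not in $Q$, cut it as $w\cdot\varepsilon$.
- If $w\in Q$, cut it as $\triangleright u\lambda_{\tau(u)}\cdot\mu_{\tau(u)}u\triangleleft$.

($\Leftarrow$) For each position $u$, the word $\triangleright ur_0\cdots r_mu\triangleleft$ belongs to $L_0$. By $(*)$, there is a tile $\tau(u)$ such that $\triangleright u\lambda_{\tau(u)}\in X_0\cap U$ and $\mu_{\tau(u)}u\triangleleft\in Y_0$. The definition of $U$ gives $\tau(0^{2n})=t_0$.

For all positions $u$ and $v$, the word $\triangleright u\lambda_{\tau(u)}\mu_{\tau(v)}v\triangleleft$ is in $X_0Y_0$, and hence not in $N$. So $\tau$ respects $H$ and $V$. ∎

It remains to enforce the two inclusions of Lemma 9. As in Section 3, we force test words into the factors. Add fresh letters $a$ and $c$, and put
$$
G=\{a\}\cup X_{\max}\,c\,\Gamma^*,\qquad
G'=\{c\}\cup\Gamma^*a\,Y_{\max},\qquad
L=L_0\cup G\cup G'\cup GG'.
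$$
An NFA for $L$ can be computed in polynomial time.

**Lemma 10.** The language $L$ has a 2-factorization if and only if $L_0=X_0Y_0$ for some $X_0\subseteq X_{\max}$ and $Y_0\subseteq Y_{\max}$.

*Proof.* ($\Leftarrow$) Since $\varepsilon\in L_0$, both $X_0$ and $Y_0$ contain $\varepsilon$. Therefore
$$G'\subseteq X_0G'\subseteq X_{\max}c\ \cup\ \Gamma^*aY_{\max}\subseteq G\cup G',$$
and symmetrically $G\subseteq GY_0\subseteq G\cup G'$. It follows that $L=(X_0\cup G)(Y_0\cup G')$, which is a 2-factorization.

($\Rightarrow$) Let $L=X'Y'$ be a 2-factorization. The only word of $G$ containing $a$ is $a$, and the only word of $G'$ containing $c$ is $c$. So $ac$ is the only word of $L$ in which an $a$ occurs before a $c$, and it is therefore closed. Lemma 1 gives $a\in X'$ and $c\in Y'$.

Put $X_0=X'\cap\Gamma^*$ and $Y_0=Y'\cap\Gamma^*$. Then $X_0Y_0=L\cap\Gamma^*=L_0$.

If $x\in X_0$, then $xc\in L$. Words of $GG'$ have two letters outside $\Gamma$, so $xc\in G\cup G'$. This means that $x\in X_{\max}$ or $x=\varepsilon$, and $\varepsilon\in X_{\max}$. Thus $X_0\subseteq X_{\max}$. Symmetrically, $aY_0\subseteq L$ gives $Y_0\subseteq Y_{\max}$. ∎

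Lemma 8 follows from Lemmas 9 and 10.

## 6 The lower bounds are tight

The first half of the next lemma is Conway's argument [4]. The second half uses the fact that a single cut can be tested without a further subset construction.

**Lemma 11.** For NFAs, Local Typing and $k$-Factorization are in EXPSPACE, and 2-Factorization is in NEXPTIME.

*Proof.* Consider an NFA with $n$ states accepting $L\subseteq\Sigma^*$. Let $\eta$ map each word to its Boolean transition matrix. The monoid $M=\eta(\Sigma^*)$ has at most $2^{n^2}$ elements. Both $M$ and $F=\eta(L)$ can be computed in exponential time, and $L=\eta^{-1}(F)$.

If $X_1,\dots,X_k$ is a solution of either problem, then so is the family of larger languages $\eta^{-1}(\eta(X_i))$. We may thus guess sets $M_1,\dots,M_k\subseteq M$ and take $X_i=\eta^{-1}(M_i)$.

Each $X_i$ has a DFA with $|M|$ states, on which we can check whether it contains a nonempty word. The required equality is then an equivalence of NFAs of exponential size, which can be tested in exponential space. Savitch's theorem removes the guess.

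For $k=2$, the equality $L=X_1X_2$ can be tested in exponential time. The inclusion $X_1X_2\subseteq L$ amounts to $M_1M_2\subseteq F$. For the other inclusion, consider the graph on $M\times M$ with an edge
$$(p,\ \eta(\gamma)q)\ \xrightarrow{\ \gamma\ }\ (p\,\eta(\gamma),\ q)$$
for all $p,q\in M$ and $\gamma\in\Sigma$.

Every word $w$ labels exactly one path from $\{1\}\times M$ to $M\times\{1\}$. Its vertices are the pairs $(\eta(x),\eta(y))$ with $xy=w$. Hence $L\not\subseteq X_1X_2$ if and only if some path from $\{1\}\times F$ to $M\times\{1\}$ avoids $M_1\times M_2$. This is a reachability test in a graph of exponential size. ∎

Two further reductions increase the number of factors and reduce the alphabet.

**Lemma 12.** Let $f$ be a fresh letter. A language $L$ has a $k$-factorization if and only if $Lf$ has a $(k+1)$-factorization.

*Proof.* In one direction, append the factor $\{f\}$.

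Conversely, let $Lf=X_1\cdots X_{k+1}$ be a $(k+1)$-factorization. The last factor contains a nonempty word, which ends with $f$. Every word of $Lf$ has exactly one $f$, so the other factors do not use $f$. Hence $X_{k+1}=X'f$ for a nonempty language $X'$, and $L=X_1\cdots X_{k-1}(X_kX')$ is a $k$-factorization. ∎

**Lemma 13.** For both DFAs and NFAs, $k$-Factorization reduces in polynomial time to its restriction to the alphabet $\{0,1\}$.

*Proof.* Assign distinct words $\beta(\gamma)\in0\{0,1\}^{p-1}$ to the letters $\gamma$, with $p$ logarithmic in the size of the alphabet. The two *codewords* of $\gamma$ are $\beta(\gamma)\beta(\gamma)$ and its bitwise complement. A codeword is determined by its first $p$ bits, and also by its last $p$ bits.

Let $\widehat L$ be obtained from $L$ by replacing each occurrence of a letter by either of its codewords. Attaching a binary decision tree to each state gives an automaton for $\widehat L$, which is deterministic if the original one is. A $k$-factorization of $L$ yields one of $\widehat L$ by the same substitution.

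Conversely, let $\widehat L=X_1\cdots X_k$ be a $k$-factorization. Fix $1\le i<k$, and put $W=X_1\cdots X_i$ and $W'=X_{i+1}\cdots X_k$. All words of $W$ have the same length $r$ modulo $2p$, with $0\le r<2p$.

Suppose that $r\ne0$. Then for all $w\in W$ and $w'\in W'$, the last $r$ bits of $w$ followed by the first $2p-r$ bits of $w'$ form a codeword.

- If $r\le p$, this codeword is determined by $w'$. Fixing one $w'$ shows that all words of $W$ end with the same $r$ bits. So there is a bit $\alpha$ such that every word of $\widehat L$ uses a codeword beginning with $\alpha$. This is false, since we can encode a word of $L$ using only codewords that begin with the other bit.
- If $r>p$, the symmetric argument applies to the last bits of the codewords.

Hence $r=0$ for every $i$. All factors therefore consist of sequences of codewords, and decoding them gives a $k$-factorization of $L$. ∎

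We can now state the main results.

**Theorem 1 (Two factors).** For NFAs, 2-Factorization is NEXPTIME-complete, even over a two-letter alphabet. Equivalently, primality of the language of an NFA is coNEXPTIME-complete.

*Proof.* Combine Lemmas 8, 11 and 13. ∎

**Theorem 2 (Three or more factors).** For every fixed $k\ge3$, $k$-Factorization is EXPSPACE-complete, for DFAs as well as for NFAs, even over a two-letter alphabet.

*Proof.* Lemmas 2 and 7 give hardness for DFAs and $k=3$. Lemmas 12 and 13 extend it to larger $k$ and to two letters. Lemma 11 gives membership. ∎

**Theorem 3 (Local Typing).** Local Typing is EXPSPACE-complete, even for DFAs and three unknowns.

*Proof.* Membership is given by Lemma 11. For hardness, let $\diamond$ be a fresh letter. For a language $W$, let $W^\diamond$ be obtained by inserting $\diamond$ between any two consecutive letters of each word. Take $L$ from Lemma 2, and consider the equation
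$$L^\diamond=X_1\diamond X_2\diamond X_3 .$$
A DFA for $L^\diamond$ can be computed in polynomial time.

If the instance of Bracket Insertion is positive, then $L=W_1W_2W_3$ with no $W_i$ containing $\varepsilon$, and $X_i=W_i^\diamond$ is a solution.

Conversely, consider any solution. The language $L^\diamond$ is nonempty, and none of its words begins with $\diamond$, ends with $\diamond$, or contains $\diamond\diamond$. So each $X_i$ is nonempty, and each of its words contains a letter other than $\diamond$. Erasing $\diamond$ gives a 3-factorization of $L$, so the instance is positive. Lemma 7 concludes the proof. ∎

## 7 Conclusion

The cuts of a factorization can do the work of the inserted letters of Letter Insertion. One cut per word is enough to encode a choice of exponential size when the automaton is nondeterministic. Two cuts are enough to locate an error in an exponential-space computation, even when the automaton is deterministic.

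By the hierarchy theorems, two consequences hold without any complexity assumption. Primality of NFAs cannot be decided in polynomial time, and the polynomial-space bound of [12] for DFAs cannot be extended from two factors to three.

Our reductions use distinct unknowns and at least two letters, and the one in Section 5 relies on ambiguous automata. It would be natural to study next the equations $X^k=L$, the case of a one-letter alphabet, and primality for unambiguous automata.
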